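\documentclass[a4paper,runningheads,envcountsect,envcountsame]{llncs}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,bm}

\newcommand{\sv}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bin}{\mathrm{B}}
\newcommand{\nor}{\mathcal{N}}
\newcommand{\ev}{\mathcal{E}}
\renewcommand{\vec}[1]{\bm{#1}}

\title{Voting Power and the Quota: Short Proofs for Super-Increasing and Random Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Voting Power and the Quota: Short Proofs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Oren, Filmus, Zick and Bachrach found a closed formula for the Shapley values of a weighted voting game with super-increasing weights. We give a short proof of this formula, valid for every agent and every quota. We group the losing coalitions by their first disagreement with the lightest winning coalition, and each group accounts for one term of the formula.

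We also give short proofs of their four theorems on weights drawn from the Balls and Bins model. Three of these are obtained under weaker assumptions on the number of balls.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In a weighted vote, a motion passes when the total weight of its supporters reaches a quota. The power that a voter derives from its weight is commonly measured by the Shapley value~\cite{shapley,shapleyshubik}, and it can depend sharply on the quota. Take a committee whose members hold $4$, $2$ and $1$ votes. At quota $4$ the first member has all the power. At quota $5$ the Shapley values are $\frac23,\frac16,\frac16$, and at quota $7$ they are all equal.

Oren, Filmus, Zick and Bachrach~\cite{ofzb} determined this dependence exactly for \emph{super-increasing} weights, where each agent outweighs all lighter agents together. They also studied it when the weights are the outcome of a random election. The aim of this paper is to simplify their proofs.

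\paragraph{Our Contributions}
Our main result is a short proof of the formula for super-increasing weights (Section~\ref{sec:si}), which we regard as the main theorem of~\cite{ofzb}. The proof takes a few lines, and uses only the definition of the Shapley value.

The other two sections with proofs cover the remaining principal results of~\cite{ofzb}, and are not needed for the formula. Section~\ref{sec:exp} treats elections with exponentially decaying probabilities, and Section~\ref{sec:uniform} treats uniform probabilities. No lemma of~\cite{ofzb} is assumed anywhere. We do not revisit the consequences drawn there from the formula, such as the limiting behavior for infinitely many agents.

\subsection{Related Work}
\label{sec:related}
The five theorems below are due to~\cite{ofzb}, apart from the relaxed hypotheses and one improved error bound. The results on random weights later appeared in~\cite{ijcai}, and those on super-increasing weights in~\cite{tocs}. Our comparisons of proofs refer to the text of~\cite{ofzb}. Super-increasing weights had been studied earlier by Chakravarty, Goel and Sastry~\cite{cgs}, who computed their Banzhaf indices greedily (see also~\cite{azizpaterson}), and by Zuckerman et al.~\cite{zuckerman}. It is well known that such weights order the coalitions lexicographically, and this fact is used in~\cite{ofzb} as well.

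The technique of splitting a game into indicators of subcubes and adding up their Shapley values is also known. It underlies the TreeSHAP algorithm for decision trees~\cite{lundberg}, and the value of a single subcube appears in \cite[Theorem~13]{laberge} and \cite[Formula~(2)]{nadel}. Our observation is that the formula of~\cite{ofzb} is, term by term, such a sum. The one-line computation for a subcube is included below.

In the uniform case we keep two ideas from~\cite{ofzb}: only positions near $qn/m$ in the order of the agents matter, and a random set avoiding the lightest agent can be compared with an unrestricted random set. Expressing the power of an extreme agent through partial sums of the other weights is also the starting point of Filmus, Oren and Soundararajan~\cite{fos}. Our estimate of the smallest weight is a standard second moment argument, as in Raab and Steger~\cite{raab}.

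\section{Preliminaries}
\label{sec:prelim}
\paragraph{General notation}
We write $[k]=\{1,\dots,k\}$ and $x(S)=\sum_{i\in S}x_i$. Logarithms are natural. The binomial and normal distributions are denoted by $\bin(m,p)$ and $\nor(\mu,\sigma^2)$. The constant implied by $O_\gamma(\cdot)$ may depend on $\gamma$.

\paragraph{Weighted voting games}
A game consists of agents $N=[n]$, weights $w_i\ge0$, and a quota $q\in(0,w(N)]$. A coalition $S\subseteq N$ \emph{wins}, written $v(S)=1$, if $w(S)\ge q$. Otherwise it \emph{loses}, and $v(S)=0$.

\paragraph{The Shapley value}
Order the agents uniformly at random, and let $P_i$ be the set of agents that precede $i$. The Shapley value of $i$ is
\[ \sv_i=\E\bigl[v(P_i\cup\{i\})-v(P_i)\bigr]. \]
We write $\sv_i^{\vec w}(q)$ when the game needs to be specified. The values depend only on $v$, they sum to $1$, and $w_i\le w_j$ implies $\sv_i\le\sv_j$.

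\paragraph{Balls and Bins}
Given a probability vector $\vec p$, each of $m$ balls independently falls into bin $i$ with probability $p_i$, and $w_i$ is the number of balls in bin $i$. We do not sort the bins, so $w(S)\sim\bin(m,p(S))$ for every fixed $S$.

Sections~\ref{sec:exp} and~\ref{sec:uniform} use Chebyshev's inequality and the following textbook facts about $X\sim\bin(m,p)$, whose variance is $\sigma^2=mp(1-p)$ (see~\cite{hoeffding,mu,feller}).
\begin{itemize}
\item \emph{Hoeffding:} for $t\ge0$, both $\Pr[X\ge mp+t]$ and $\Pr[X\le mp-t]$ are at most $e^{-2t^2/m}$.
\item \emph{Chernoff:} for $0<t\le mp$, we have $\Pr[|X-mp|\ge t]\le2e^{-t^2/(3mp)}$.
\item \emph{Berry--Esseen:} if $\sigma>0$, then $\Pr[X\in I]=\Pr[\nor(mp,\sigma^2)\in I]+O(1/\sigma)$ for every interval or half-line $I$, with an absolute implied constant.
\end{itemize}

\section{An Overview of the Proofs}
\label{sec:overview}
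\paragraph{Super-Increasing Weights}
The proof in~\cite{ofzb} first reduces to weights that are powers of two. It then characterizes the orders in which an agent is pivotal, through a series of weight inequalities and their converses. For some agents it must also compare the games with quotas $q$ and $q-w_i$. We never determine when an agent is pivotal. A single identity for $v$ replaces all of these steps, and the formula follows by linearity of expectation.

\paragraph{Exponential Probabilities}
The proof in~\cite{ofzb} uses Bernstein's inequality to show that the sampled weights are super-increasing, which requires exponentially many balls. This step can be dropped. A super-increasing game is determined, among all monotone games, by $n+1$ coalitions, and a union bound over them suffices.

\paragraph{Uniform Probabilities}
For the lightest agent, the analysis in~\cite{ofzb} goes through several successive approximations, a Poisson approximation, and an estimate conditioned on the smallest weight. We instead regroup the sum defining the Shapley value. The power lost by the lightest agent becomes the probability of one event, which is easy to estimate directly.

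\section{Super-Increasing Weights}
\label{sec:si}
A vector $\vec w$ of positive weights is \emph{super-increasing} if $w_i>\sum_{j>i}w_j$ for all $i\in N$. Fix such a vector and a quota $q\in(0,w(N)]$, and let
\[ A=\{a_0,\dots,a_r\},\qquad a_0<\dots<a_r, \]
be a winning coalition of least weight. We say that a coalition $S\ne A$ \emph{first differs from $A$ at $j$} if $j=\min(S\triangle A)$.

\begin{lemma}
\label{lem:first}
If $S$ first differs from $A$ at $j$, then $S$ loses if and only if $j\in A$.
\end{lemma}
\begin{proof}
Agent $j$ outweighs all later agents together, so whichever of $S$ and $A$ contains $j$ is strictly heavier. By the choice of $A$, coalitions heavier than $A$ win and coalitions lighter than $A$ lose.
\qed\end{proof}

The same comparison shows that $A$ is unique. It is the set called $A(q)$ in~\cite[Section~6]{ofzb}.

\begin{theorem}
\label{thm:formula}
If $i\notin A$, then
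\[ \sv_i=\sum_{t\colon a_t>i}\frac{1}{a_t\binom{a_t-1}{t}}. \]
If $i=a_s$, then
\[ \sv_i=\frac{1}{a_s\binom{a_s-1}{s}}-\sum_{t\colon a_t>i}\frac{1}{a_t\binom{a_t-1}{t-1}}. \]
\end{theorem}
\begin{proof}
Let $A_t=\{a_0,\dots,a_{t-1}\}$, and let $u_t(S)$ be the indicator of $S\cap[a_t]=A_t$. This condition says that $S$ first differs from $A$ at $a_t$. By Lemma~\ref{lem:first} we have $v=1-\sum_{t=0}^r u_t$, and so
\[ \sv_i=\sum_{t=0}^r\E\bigl[u_t(P_i)-u_t(P_i\cup\{i\})\bigr]. \]
The terms with $a_t<i$ vanish. If $a_t\ge i$, then for every $B\subseteq[a_t]\setminus\{i\}$,
\[ \Pr\bigl[P_i\cap[a_t]=B\bigr]=\frac{1}{a_t\binom{a_t-1}{|B|}}, \]
because among the agents of $[a_t]$, the position of $i$ is uniform, and given this position its predecessors form a uniform subset of the corresponding size. Thus:
\begin{itemize}
\item if $i\notin A_t$, then $u_t(P_i\cup\{i\})=0$, and $B=A_t$ gives the term $1\big/\bigl(a_t\binom{a_t-1}{t}\bigr)$;
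\item if $i\in A_t$, then $u_t(P_i)=0$, and $B=A_t\setminus\{i\}$ gives the term $-1\big/\bigl(a_t\binom{a_t-1}{t-1}\bigr)$.
\end{itemize}
The second case occurs exactly when $i\in A$ and $a_t>i$. Summing over $t$ gives both formulas.
\qed\end{proof}

\section{Balls and Bins with Exponential Probabilities}
\label{sec:exp}
If $p_i$ is proportional to $\rho^i$ with $0<\rho\le\frac12$, then $\vec p$ is super-increasing, and Theorem~\ref{thm:formula} gives its Shapley values. We now show that the sampled weights are likely to have the very same values.

\begin{theorem}
\label{thm:exp}
Let $\vec p$ be a super-increasing probability vector, and let $\vec w$ be obtained by throwing $m$ balls according to $\vec p$. Suppose that $T\in(0,1]$ is at distance at least $\Delta=\sqrt{\log(nm)/m}$ from every subset sum $p(S)$. Then with probability at least $1-(n+1)/(nm)^2$,
\[ \sv_i^{\vec w}(mT)=\sv_i^{\vec p}(T)\qquad\text{for all } i\in N. \]
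In particular, for fixed $\vec p$ and all but finitely many $T\in(0,1]$, the probability of this event tends to $1$ as $m\to\infty$.
\end{theorem}
\begin{proof}
Let $A$ be the lightest winning coalition of the game $(\vec p,T)$. For $j\in N$, put
\[ C_j=(A\cap[j-1])\cup\begin{cases}\{j+1,\dots,n\}&\text{if } j\in A,\\ \{j\}&\text{if } j\notin A.\end{cases} \]
Suppose that $S$ first differs from $A$ at $j$. By Lemma~\ref{lem:first}, either $j\in A$, in which case $S\subseteq C_j$ and both sets lose, or $j\notin A$, in which case $S\supseteq C_j$ and both sets win. Since supersets of winning coalitions win, the games $(\vec w,mT)$ and $(\vec p,T)$ coincide as soon as they agree on $A,C_1,\dots,C_n$.

For them to disagree on a given coalition $C$, the weight $w(C)$ must deviate from its mean $mp(C)$ by at least $m\Delta$ in a specified direction. By Hoeffding's inequality, this has probability at most $e^{-2m\Delta^2}=(nm)^{-2}$. A union bound proves the first claim. The second holds for every $T$ that is not a subset sum, since $\Delta\to0$.
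\qed\end{proof}

The version in~\cite[Section~5]{ofzb} has error probability $O(1/n)$, and assumes in addition that $\rho<\frac12$ and $m\ge C\rho^{-n}(1-2\rho)^{-2}\log n$. It lists the agents by increasing weight. This makes no difference, since sorting the weights also sorts the Shapley values.

\section{Balls and Bins with Uniform Probabilities}
\label{sec:uniform}
From now on $p_i=1/n$ for all $i$, and $\mu=m/n$ denotes the mean weight. We start with quotas that are far from the multiples of $\mu$. The distance $\sqrt{3nm}$ below is written in~\cite[Section~4]{ofzb} as $\mu/\sqrt M$, where $M=m/(3n^3)$.

\begin{theorem}
\label{thm:far}
If $|q-\ell\mu|>\sqrt{3nm}$ for all integers $\ell$, then with probability at least $1-2(2/e)^n$, every agent has Shapley value $1/n$.
\end{theorem}
\begin{proof}
By Hoeffding's inequality and a union bound, with probability at least $1-2^n\cdot2e^{-6n}$ every coalition $S$ satisfies $\bigl|w(S)-|S|\mu\bigr|\le\sqrt{3nm}$. In that case $S$ wins exactly when $|S|\mu>q$, so the game is symmetric in the agents.
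\qed\end{proof}

\subsection{How Much Power Does the Lightest Agent Lose?}
\label{sec:lightest}
Let $z$ be the lightest agent, with ties broken by index, so that $\sv_z=\min_i\sv_i$. In the rest of the paper,
\[ q=\ell\mu\ \text{ for an integer } 1\le\ell\le n-1,\qquad m\ge n^2\log n, \]
and asymptotic statements refer to $n\to\infty$. The next two theorems are stated in~\cite[Section~4]{ofzb} under the stronger assumptions $m=\Omega(n^3\log n)$ and $m=\Omega(n^3)$, respectively.

\begin{theorem}
\label{thm:small}
If $\ell=o(\log n)$, then $\E[\sv_z]=\frac1{2n}+o\bigl(\frac1n\bigr)$.
\end{theorem}

\begin{theorem}
\label{thm:large}
If $\gamma\le\ell/n\le1-\gamma$ for a constant $\gamma>0$, then
\[ \E[\sv_z]\ge\frac1n-O_\gamma\Bigl(\sqrt{\log n/n^3}\Bigr). \]
\end{theorem}

After drawing the weights, order the agents other than $z$ uniformly at random, and let $S_k$ consist of the first $k$ of them. Probabilities below are over both the weights and the order. Let $U_k$ be a uniform $k$-subset of $N$, independent of the weights, so that $w(U_k)\sim\bin(m,k/n)$. The event $z\in U_k$ has probability $k/n$ whatever the weights are. Hence, jointly with the weights,
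\begin{equation}
\label{eq:cond}
S_k\sim(U_k\mid z\notin U_k),\qquad S_{k-1}\cup\{z\}\sim(U_k\mid z\in U_k).
\end{equation}

Both theorems rest on the event that the $k$th agent completes a winning coalition, while $z$ in its place would not:
\[ \ev_k=\{\,w(S_{k-1})+w_z<q\le w(S_k)\,\}. \]

\begin{lemma}
\label{lem:loss}
We have $n\,\E[\sv_z]=1-\Pr[\ev_\ell]+O(1/n)$.
\end{lemma}
\begin{proof}
Inserting $z$ at a uniform position gives a uniform order of $N$. Using $v(S_0)=0$ and $v(S_{n-1}\cup\{z\})=1$, we can regroup:
\begin{align*}
n\,\E[\sv_z]&=\sum_{k=0}^{n-1}\E\bigl[v(S_k\cup\{z\})-v(S_k)\bigr]\\
&=1-\sum_{k=1}^{n-1}\E\bigl[v(S_k)-v(S_{k-1}\cup\{z\})\bigr]
=1-\sum_{k=1}^{n-1}\Pr[\ev_k].
\end{align*}
The last step holds because $z$ is lightest. The events $\ev_k$ are disjoint, since $\ev_k$ makes $S_k$ the first winning prefix.

If $\ev_k$ holds for some $k<\ell$, then $w(S_{\ell-1})\ge\ell\mu$. If it holds for some $k>\ell$, then $w(S_\ell\cup\{z\})<\ell\mu$. By~\eqref{eq:cond}, these two sets are distributed as $U_{\ell-1}$ and $U_{\ell+1}$, conditioned on events of probability at least $1/n$. Hoeffding's inequality therefore bounds the probability of each case by $ne^{-2\mu^2/m}\le1/n$.
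\qed\end{proof}

We also need two routine estimates on the weights, which are proved in Appendix~\ref{app:loads}.

\begin{lemma}
\label{lem:loads}
\textup{(a)} With probability $1-O(1/n)$, all weights are within $D=\sqrt{6\mu\log n}$ of $\mu$.
\textup{(b)} With probability $1-o(1)$, we have $w_z\le\mu-\frac12\sqrt{\mu\log n}$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:small}]
By~\eqref{eq:cond}, for $k\le\ell$, replacing $S_k$ with $U_k$ changes any probability by at most $k/n=o(1)$. The weight $w(U_\ell)$ has mean $q$ and variance tending to infinity, so Berry--Esseen gives $\Pr[w(S_\ell)\ge q]=\frac12+o(1)$.

The weight $w(U_{\ell-1})$ has mean $q-\mu$ and variance at most $\ell\mu=o(\mu\log n)$. By Chebyshev's inequality, $w(S_{\ell-1})<q-\mu+\frac12\sqrt{\mu\log n}$ with probability $1-o(1)$. Adding the bound of Lemma~\ref{lem:loads}(b), we get $w(S_{\ell-1})+w_z<q$ with probability $1-o(1)$. Thus $\Pr[\ev_\ell]=\frac12+o(1)$, and Lemma~\ref{lem:loss} completes the proof.
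\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:large}]
If all weights are within $D$ of $\mu$, then $\ev_\ell$ implies $q\le w(S_\ell)<q+2D$. By Lemma~\ref{lem:loads}(a) and~\eqref{eq:cond},
\[ \Pr[\ev_\ell]\le\gamma^{-1}\Pr[q\le w(U_\ell)<q+2D]+O(1/n). \]
The variance of $w(U_\ell)$ is at least $\gamma^2m$. By Berry--Esseen, the probability on the right is $O_\gamma((D+1)/\sqrt m)=O_\gamma(\sqrt{\log n/n})$. Now apply Lemma~\ref{lem:loss}.
\qed\end{proof}

\section{Conclusions and Future Work}
The formula for super-increasing weights is the identity $v=1-\sum_t u_t$, read through the definition of the Shapley value. The same description of the game shows that it survives sampling. For uniform weights, the power lost by the lightest agent is essentially the probability of the event $\ev_\ell$. The regrouping in Lemma~\ref{lem:loss} is exact for all weight vectors, so it may be useful for other distributions. It would also be natural to use it between the two regimes treated here, for instance when $\ell$ is of order $\log n$.

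\appendix
\section{Proof of Lemma~\ref{lem:loads}}
\label{app:loads}
Recall that $\mu\ge n\log n$.

(a) For $n\ge6$ we have $D\le\mu$, so Chernoff's bound gives $\Pr[|w_i-\mu|\ge D]\le2/n^2$. Take a union bound over $i$.

(b) Let $\tau=\mu-\frac12\sqrt{\mu\log n}$ and $\theta=\Pr[w_1\le\tau]$. The threshold $\tau$ lies $x=(\frac12+o(1))\sqrt{\log n}$ standard deviations below the mean of $w_1$. Integrating the standard normal density over $[-x-1,-x]$ and applying Berry--Esseen, we get
\[ \theta\ge\frac{e^{-(x+1)^2/2}}{\sqrt{2\pi}}-O(\mu^{-1/2})=n^{-1/8+o(1)}. \]
In particular, $n\theta\to\infty$.

For $i\ne j$, the law of $w_j$ given $w_i$ is $\bin(m-w_i,\frac1{n-1})$. So $\Pr[w_j\le\tau\mid w_i]$ is non-decreasing in $w_i$, and the indicators of $w_i\le\tau$ and $w_j\le\tau$ have non-positive covariance. The number of agents of weight at most $\tau$ thus has mean $n\theta$ and variance at most $n\theta$. By Chebyshev's inequality, it is zero with probability at most $1/(n\theta)=o(1)$.
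\qed

\end{document}
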